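\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[BFC-theorems for arbitrary words]{BFC-theorems for arbitrary words, and a sharp bound for multilinear commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be any group word. We prove that if every $w$-value in a group $G$ has at most $m$ conjugates, then the order of $w(G)'$ is bounded in terms of $m$ alone. If $w$ is a multilinear commutator in $n$ variables, it suffices that every $w$-value have at most $m$ conjugates under $w(G)$, and then $|w(G)'|\le m^{c_n\log m}$. This bound is sharp up to the constant $c_n$. These results strengthen both main theorems of Detomi, Morigi and Shumyatsky and answer a question of Dierings and Shumyatsky. For general words, the weaker hypothesis does not force $w(G)'$ to be finite.
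\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ and a group $G$, let $G_w$ be the set of $w$-values and let $w(G)=\gen{G_w}$. We use the same notation for a set of words. The \emph{multilinear commutators} are the word $x$ and, recursively, the words $[u,v]$ where $u$ and $v$ are multilinear commutators in disjoint sets of variables. We write $[x,y]=x^{-1}x^y$ and $\log=\log_2$. A subset of a group is \emph{normal} if it is closed under conjugation.

\subsection*{Known results}
B.~H.~Neumann \cite{N} proved that if $|x^G|\le m$ for all $x\in G$, then $G'$ is finite. Guralnick and Mar\'oti \cite{GM} obtained the bound $|G'|\le m^{(7+\log m)/2}$.

Dierings and Shumyatsky \cite{DS} proved that $|G''|\le m^{54m^{14}}$ if $|x^G|\le m$ for all commutators $x$, and that $|\gamma_3(G')|\le m^{12m^{10}}$ if $|x^{G'}|\le m$ for all commutators $x$. They left open whether $G''$ must be finite under the second hypothesis.

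Detomi, Morigi and Shumyatsky \cite[Theorems 1.2 and 1.3]{DMS} proved the following for a multilinear commutator $w$ in $n$ variables and $W=w(G)$.
\begin{enumerate}
\item[(I)] If $|x^G|\le m$ for all $x\in G_w$, then $|W'|$ is $(m,n)$-bounded.
\item[(II)] If $|x^W|\le m$ for all $x\in G_w$, then $|[w(W),W]|$ is $(m,n)$-bounded.
\end{enumerate}
Both follow from their Theorem 4.1, which bounds $|[w(K),W]|$ when $W\le K\le G$ and $|x^K|\le m$ for all $x\in G_w$. They wrote that ``it seems unlikely that results of similar nature for arbitrary words hold''.

Later work treats squares \cite{DS2}, elements of a subgroup \cite{AS}, and multilinear commutators evaluated on normal subgroups \cite[Proposition 2.1]{DMS2}, in each case with a bound on the full $G$-classes. The paper \cite{DDMS} assumes a bound on $|x^{\gamma_n(G)}|$ for \emph{all} $x\in G$. To my knowledge, neither the case of arbitrary words nor the question from \cite{DS} has been settled.

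\subsection*{New results}
First, all three theorems of \cite{DMS} hold for arbitrary words, with a bound that does not depend on the words.

\begin{main}\label{A}
Let $\V$ be any set of words, let $G$ be a group, put $W=\V(G)$, and let $W\le K\le G$. If $|x^K|\le m$ for all $x\in G_\V$, then
\[|[\V(K),W]|\le 2^{m^{2m^2}}.\]
In particular, if $|x^G|\le m$ for all $x\in G_\V$, then $|\V(G)'|\le 2^{m^{2m^2}}$.
\end{main}

Second, the hypothesis of (II) already gives the conclusion of (I), with a bound of the same shape as in Neumann's theorem.

\begin{main}\label{B}
Let $w$ be a multilinear commutator in $n$ variables and let $G$ be a group. If $|x^{w(G)}|\le m$ for all $x\in G_w$, then
\[|w(G)'|\le m^{c_n\log m},\]
where $c_n=k(30+4\log k)$ and $k=(28n)^{n^2}+1$.
\end{main}

The case $w=[x_1,x_2]$ answers the question of Dierings and Shumyatsky affirmatively.

Third, we show that the two theorems cannot be merged, and that neither bound can be replaced by one of an essentially smaller type.

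\begin{main}\label{C}\leavevmode
\begin{enumerate}
\item[(i)] Let $p$ be a sufficiently large prime and $w=[x^{4p},y]$. There is a group $G$ such that $|g^{w(G)}|\le2$ for all $g\in G_w$ and $w(G)'$ is infinite.
\item[(ii)] For infinitely many $m$ there are a word $w$ and a finite group $G$ such that $|g^G|\le m$ for all $g\in G_w$ and $|w(G)'|\ge 60^{2^{m/40}}$. Thus the bound in Theorem \ref{A} has to be doubly exponential.
\item[(iii)] For infinitely many $m$ there is a finite group $G$, with all classes of size at most $m$, such that $|w(G)'|\ge m^{(\log m)/19}$ for every multilinear commutator $w$. Thus Theorem \ref{B} is sharp up to the value of $c_n$.
\end{enumerate}
\end{main}

The method differs from that of \cite{DS,DMS}. We make elements of $W$ central one at a time by passing to quotients. At each step, the class of every value that failed to commute with the chosen element shrinks by a factor of at least $2$. So a given value is affected by at most $\log m$ steps. We then find a single value that is affected by a fixed proportion of all the steps.

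The proofs of Theorem \ref{A} and of an $(m,n)$-bound in Theorem \ref{B} are elementary. The classification of finite simple groups is used only for the sharp form of the bound in Theorem \ref{B}. Both theorems are trivial for $m=1$, so we assume $m\ge2$ throughout.

\section{Two lemmas}

The first lemma is an explicit form of \cite[Lemma 2.2]{DMS}. We prove it by Dietzmann's rearrangement argument.

\begin{lemma}\label{dietz}
Let $W$ be generated by a normal subset $X$ with $|x^W|\le m$ for all $x\in X$. If $Y\subseteq X$ is a finite normal subset of $W$, then $|[\gen Y,W]|\le (m!)^{|Y|}$.
\end{lemma}

\begin{proof}
The group $[\gen Y,W]$ is the product of the corresponding normal subgroups for the classes contained in $Y$. So we may assume that $Y=\{x_1,\dots,x_r\}$ is one class. Put $e=m!$. Every $e$th power in $W$ centralizes $X$ and so is central. Hence all the $x_i^e$ equal one central element $z$.

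A positive word in the $x_i$ can be rewritten as a positive word of the same length with nondecreasing indices. Indeed, if $i>j$, replacing $x_ix_j$ by $x_jx_i^{x_j}$ makes the word lexicographically smaller.

The group $[\gen Y,W]$ is generated by the elements $x_i^{-1}x_j$, and $x_i^{-1}=z^{-1}x_i^{e-1}$. So each of its elements has the form $z^bx_1^{a_1}\cdots x_r^{a_r}$ with $0\le a_i<e$ and $eb+\sum a_i=0$. There are at most $e^r$ such expressions.
\end{proof}

\begin{lemma}\label{halve}
Let $M_1,\dots,M_t$ be normal subgroups of a group $W$. Put
\[N_0=1,\qquad N_j=N_{j-1}[M_j,W],\qquad C_j=\{g\in W:[M_j,g]\le N_{j-1}\}.\]
Let $x\in W$ satisfy $|x^W|\le m$, and let $a_j(x)$ be the number of conjugates of $xN_{j-1}$ under $M_j$. Then $\prod_j a_j(x)\le m$. In particular, $x\notin C_j$ for at most $\log m$ indices $j$.
\end{lemma}

\begin{proof}
Let $L_j/N_j$ be the centralizer of $xN_j$ in $W/N_j$. Then $C_W(x)=L_0\le L_1\le\dots\le L_t$ and $M_j\le L_j$. Hence
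\[a_j(x)=|M_j:M_j\cap L_{j-1}|\le|L_j:L_{j-1}|,\]
and the product of these indices is at most $m$. Finally, $a_j(x)\ge2$ if $x\notin C_j$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Put $X=G_\V$ and $N_0=1$. We construct subgroups $N_j\le W$ that are normal in $K$. If $[\V(K),W]\not\le N_{j-1}$, choose $y_j\in X$ whose image in $K/N_{j-1}$ is not centralized by $\V(K)$, and put
\[M_j=\gen{y_j^K},\qquad N_j=N_{j-1}[M_j,W].\]
By Lemma \ref{dietz}, $|N_j:N_{j-1}|\le(m!)^m$. Suppose that $t$ steps have been made. We shall bound $t$.

The action of $K$ on the $K$-class of $y_jN_{j-1}$, with fixed points added if necessary, gives a homomorphism $\phi_j:K\to S_m$. By construction $\phi_j(\V(K))\ne1$. Also $W\cap\ker\phi_j$ is the subgroup $C_j$ of Lemma \ref{halve}. Therefore
\begin{equation}\label{few}
\text{each $x\in X$ has $\phi_j(x)\neq1$ for at most $\log m$ indices $j$.}
\end{equation}

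Every subgroup of $S_m$ can be generated by $m$ elements \cite{J}. So some subgroup $P=\gen{p_1,\dots,p_m}$ of $S_m$ equals $\phi_j(K)$ for at least $t/(m!)^m$ indices $j$. Choose $g_1,\dots,g_m$ independently and uniformly in the finite group $K/\bigcap_j\ker\phi_j$. For each of these indices $j$, the probability that $\phi_j(g_i)=p_i$ for all $i$ is $|P|^{-m}\ge(m!)^{-m}$. Hence there are $g_1,\dots,g_m\in K$ and a set $J$ of at least $t/(m!)^{2m}$ indices such that $\phi_j(g_i)=p_i$ for all $i$ and all $j\in J$.

On $H=\gen{g_1,\dots,g_m}$, the maps $\phi_j$ with $j\in J$ all restrict to the same epimorphism $H\to P$. Since $\V(P)=\phi_j(\V(K))\ne1$, some $x\in H_\V\subseteq X$ has nontrivial image under this epimorphism. Now \eqref{few} gives $|J|\le\log m$, so
\[t\le(m!)^{2m}\log m.\]

The construction therefore stops at some such $t$, with $[\V(K),W]\le N_t$. Using $m!\le m^{m-1}$, we get
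\[\log|N_t|\le tm\log(m!)\le m^{2m(m-1)}\,m^2(\log m)^2\le m^{2m^2}.\]
This proves Theorem \ref{A}.\qed

\section{Multilinear commutator values escape from subgroups}

Let $X$ be a nonempty subset of a group $G$, let $\HH$ be a family of subgroups, and let $k\ge1$. We say that $X$ \emph{$k$-escapes} $\HH$ if, for every finite list $H_1,\dots,H_\ell$ of members of $\HH$, with repetitions allowed, some $x\in X$ lies outside $H_i$ for at least $\ell/k$ indices $i$. In checking this, we may replace the $H_i$ by larger subgroups.

We call $X$ \emph{$k$-spread} if it $k$-escapes the proper subgroups of $\gen X$. This property passes to homomorphic images. We need four observations.

\smallskip
\noindent\textbf{(E1)} \emph{If $X$ $k_i$-escapes $\HH_i$ for $i=1,\dots,r$, then $X$ $(\sum k_i)$-escapes $\bigcup\HH_i$.}

Split a list of length $\ell$ into sublists from the $\HH_i$, of lengths $\ell_i$. Then $\ell_i/k_i\ge\ell/\sum_j k_j$ for some $i$.

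\smallskip
\noindent\textbf{(E2)} \emph{If $Y$ $k$-escapes $\HH$ and each element of $Y$ is a product of two elements of $X\cup X^{-1}$, then $X$ $2k$-escapes $\HH$.}

If a product lies outside a subgroup, then so does one of its factors.

\smallskip
\noindent\textbf{(E3)} \emph{Every group is $2$-spread as a subset of itself.}

This is the random subproduct argument of Babai, Luks and Seress \cite{BLS}. Given proper subgroups $H_1,\dots,H_\ell$, choose $g_i\notin H_i$. Put $g=g_1^{\epsilon_1}\cdots g_\ell^{\epsilon_\ell}$, with the $\epsilon_i$ independent and uniform in $\{0,1\}$. For $H$ in the list, let $j$ be the last index with $g_j\notin H$. Changing $\epsilon_j$ changes the coset $gH$. So $g\notin H$ with probability at least $1/2$, and averaging gives the claim.

\smallskip
\noindent\textbf{(E4)} \emph{Let $X$ be $r$-spread, $A=\gen X$ and $L\trianglelefteq G$. If none of the subgroups $H_1,\dots,H_\ell$ contains $[L,A]$, then some $x\in X$ satisfies $[L,x]\not\le H_i$ for at least $\ell/r$ indices $i$.}

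The identities $[g,ab]=[g,a][g^a,b]$ and $[g,a^{-1}]=[g^{a^{-1}},a]^{-1}$ show that $\{a\in A:[L,a]\le H_i\}$ is a subgroup of $A$. It is proper by assumption.

\smallskip
In the next two proofs we choose elements one after another. After each choice we keep only those members of the list for which the choice was successful.

\begin{lemma}\label{comm}
Let $X$ and $Y$ be normal subsets of $G$ that are $r$-spread and $s$-spread, respectively. Put $A=\gen X$, $B=\gen Y$, $D=[A,B]$ and $\Gamma=\{[x,y]:x\in X,\ y\in Y\}$. Then $\Gamma$ $7r^2s$-escapes the proper subgroups of $D$ that contain $D'$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is normal and generates $D$. Factoring out $D'$, we may assume that $D$ is abelian. Then $g\mapsto[g,h]$ is an endomorphism of $D$ for each $h\in G$. The actions of $A$ and $B$ on $D$ commute, so
\[E:=[D,A,B]=[D,B,A].\]
We divide the proper subgroups $H$ of $D$ into three families.

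\emph{Family 1: $H\ge[D,A]$.} Since $[A,B]\not\le H$, (E4) gives $y\in Y$ with $[A,y]\not\le H$ for at least $1/s$ of a given list. The map $a\mapsto[a,y][D,A]$ is a homomorphism $A\to D/[D,A]$. So for these $H$, the set $\{a\in A:[a,y]\in H\}$ is a proper subgroup of $A$. Some $x\in X$ lies outside at least $1/r$ of these subgroups. Thus $\Gamma$ $rs$-escapes Family 1.

Interchanging $X$ and $Y$ replaces $\Gamma$ by $\Gamma^{-1}$. So we also have:
\begin{equation}\label{sym}
\text{$\Gamma$ $rs$-escapes the proper subgroups of $D$ that contain $[D,B]$.}
\end{equation}

\emph{Family 2: $H\ge E$ and $H\not\ge[D,A]$.} By (E4), some $x\in X$ has $[D,x]\not\le H$ for at least $1/r$ of the list. For these $H$, the set $\{g\in D:[g,x]\in H\}$ is a proper subgroup of $D$. It contains $[D,B]$ because $[D,B,A]\le H$. By \eqref{sym}, some $z\in\Gamma$ lies outside at least $1/(rs)$ of these subgroups. So $[z,x]=z^{-1}z^x$ lies outside at least $1/(r^2s)$ of the original list. By (E2), $\Gamma$ $2r^2s$-escapes Family 2.

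\emph{Family 3: $H\not\ge E$.} By (E4), some $y\in Y$ has $[[D,A],y]\not\le H$ for at least $1/s$ of the list. For these $H$, the subgroup $H^*=\{g\in D:[g,y]\in H\}$ does not contain $[D,A]$. By (E4) again, some $x\in X$ has $[D,x]\not\le H^*$ for at least $1/r$ of them. Apply (E3) to the resulting proper subgroups $\{g\in D:[g,x]\in H^*\}$. We obtain $g\in D$ such that $[g,x,y]$ lies outside at least $1/(2rs)$ of the original list. With $x_1=x^g$, we have
\[[g,x,y]=[x_1^{-1}x,y]=\bigl([x_1,y]^{-1}\bigr)^{x_1^{-1}x}\,[x,y].\]
By (E2), $\Gamma$ $4rs$-escapes Family 3.

Since $rs+2r^2s+4rs\le7r^2s$, the lemma follows from (E1).
\end{proof}

\begin{lemma}\label{sol}
Let $D$ be soluble of derived length at most $d$, where $d\ge1$. If a normal subset $\Gamma$ of $D$ $k$-escapes the proper subgroups containing $D'$, then it $4dk$-escapes all proper subgroups of $D$.
\end{lemma}

\begin{proof}
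For $0\le i<d$, let $\HH_i$ be the family of proper subgroups $H$ with $HD^{(i)}=D$ and $H\ge D^{(i+1)}$. Every proper subgroup $H$ lies in a member of some $\HH_i$, namely in $HD^{(i+1)}$ for the largest $i$ with $HD^{(i)}=D$. By hypothesis $\Gamma$ $k$-escapes $\HH_0$. By (E1), it suffices to show that $\Gamma$ $4k$-escapes $\HH_i$ for each $i\ge1$.

Put $M=D^{(i)}$ and let $H\in\HH_i$. Since $H\cap M\ge M'$, the subgroup $H\cap M$ is normal in $HM=D$. Let $C_H$ be the centralizer in $D$ of $M/(H\cap M)$. If $C_H=D$, then $H$ is normal in $D$ with abelian quotient. This gives $M\le D'\le H$ and so $H=D$, a contradiction. Thus $C_H$ is a proper normal subgroup, and $C_HD'\ne D$ by solubility.

Given a list from $\HH_i$, we can therefore choose $z\in\Gamma$ outside $C_H$ for at least $1/k$ of the list. The map $g\mapsto[g,z]M'$ is a homomorphism $M\to M/M'$. So for these $H$, the set $\{g\in M:[g,z]\in H\}$ is a proper subgroup of $M$. By (E3), there is $g\in M$ such that $[g,z]=(z^g)^{-1}z$ lies outside at least $1/(2k)$ of the original list. Now apply (E2).
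\end{proof}

\begin{proposition}\label{escape}
Let $w$ be a multilinear commutator in $n$ variables and let $G$ be a group.
\begin{enumerate}
\item[(a)] If $G$ is soluble of derived length at most $d$, where $d\ge1$, then $G_w$ is $(28d)^{n^2}$-spread.
\item[(b)] In general, $G_w$ $k$-escapes the proper normal subgroups of finite index in $w(G)$, where $k=(28n)^{n^2}+1$.
\end{enumerate}
\end{proposition}

The subgroups in (b) need not be normal in $G$.

\begin{proof}
(a) For $n=1$ use (E3). Otherwise let $w=[u,v]$, where $u$ and $v$ have $a$ and $b$ variables. Interchanging $u$ and $v$ only inverts the values, so we may assume $a\le b$. By induction and Lemmas \ref{comm} and \ref{sol}, the set $G_w$ is $(28d)^{1+2a^2+b^2}$-spread. Moreover $1+2a^2+b^2\le(a+b)^2$.

(b) Put $W=w(G)$. Induction on $n$ shows that $G^{(n-1)}\le W$. It suffices to consider maximal normal subgroups $C$ of finite index in $W$.

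Those with $W/C$ abelian contain $W'$. Since $G/W'$ has derived length at most $n$, part (a) shows that $G_w$ $(28n)^{n^2}$-escapes them.

Now let $C_1,\dots,C_\ell$ be distinct, with each $W/C_i$ nonabelian simple. Then $W/\bigcap C_i\cong\prod W/C_i$. No factor is soluble, so $w$ takes a nontrivial value in each. Lifting the arguments to $W$ gives a $w$-value outside every $C_i$. So $G_w$ $1$-escapes this family, and (E1) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{B}}

Assume the hypotheses of Theorem \ref{B}. Put $W=w(G)$ and $X=G_w$, and let $k=(28n)^{n^2}+1$. We may assume that $W$ is nonabelian.

\subsection{Finiteness}\label{process}
Consider the following process, starting from $N_0=1$. As long as $W/N_{j-1}$ is nonabelian, choose a noncentral element $y_j\in W/N_{j-1}$ whose conjugacy class $\Omega_j$ is finite. Put
\[M_j/N_{j-1}=\gen{\Omega_j},\qquad N_j=N_{j-1}[M_j,W].\]
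The subgroup $C_j$ of Lemma \ref{halve} is the kernel of the action of $W$ on $\Omega_j$. It is therefore proper, normal and of finite index.

After $t$ steps, Proposition \ref{escape}(b) gives an element of $X$ outside at least $t/k$ of the $C_j$. By Lemma \ref{halve},
\begin{equation}\label{t}
t\le k\log m.
\end{equation}
So the process stops, however the $y_j$ are chosen, and at that point $N_t=W'$.

We may always take $y_j$ in the image of $X$. Lemma \ref{dietz} then gives
\[|W'|\le(m!)^{mk\log m}.\]
In particular, $W'$ is finite of $(m,n)$-bounded order.

\subsection{The sharp bound}
We now choose the $y_j$ more carefully. We use the following consequences of the classification.
\begin{enumerate}
\item[(F1)] Every element of a finite nonabelian simple group is a commutator \cite{LOST}. By induction on $n$, every element is then a $w$-value.
\item[(F2)] Every finite simple group is generated by two elements \cite{AG}.
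\item[(F3)] The Schur multiplier of a finite nonabelian simple group $S$ has order at most $|S|$ (see \cite{Atlas}). The same then holds for direct products of such groups.
\item[(F4)] A finite group with no nontrivial abelian normal subgroup, in which all classes have size at most $m$, has order at most $m^4$ \cite{SS}.
\end{enumerate}

\begin{lemma}\label{choice}
Let $U$ be a nonabelian quotient of $W$. There is a noncentral $y\in U$ with $|y^U|\le m^4$ such that $M=\gen{y^U}$ has the following properties: $|M'|\le m^8$, and either $M$ is nilpotent, or $M$ is perfect and $M/Z(M)$ is a chief factor of $U$.
\end{lemma}

\begin{proof}
First, any noncentral $y$ with $|y^U|\le m^4$ and $M'\le Z(U)$ will do. Indeed, $M$ is then nilpotent, and $h\mapsto[y,h]$ is a homomorphism $M\to Z(U)$ whose image $I$ has order at most $m^4$. Modulo $I$, the element $y$ centralizes $M$, and hence so do all its conjugates. Thus $M'=I$. In particular, any $y\in Z_2(U)\setminus Z(U)$ with $|y^U|\le m^4$ will do.

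Let $\bar X$ be the image of $X$ in $U$. If $U'\le Z(U)$, take any noncentral $y\in\bar X$. Otherwise, some element $y=[g,x]$ with $g\in U$ and $x\in\bar X$ is noncentral. Choose one for which $M=\gen{y^U}$, a subgroup of the finite group $U'$, has least order. Since $y=(x^g)^{-1}x$, we have $|y^U|\le m^2$.

Let $L<M$ be normal in $U$. By minimality, $[h,x]$ is central for all $h\in L$ and $x\in\bar X$. Therefore
\begin{equation}\label{z2}
L\le Z_2(U)\quad\text{whenever $L\trianglelefteq U$ and $L<M$.}
\end{equation}

Suppose that $M'<M$. Then $M'\le Z_2(U)$ by \eqref{z2}. If all $[y,h]$ with $h\in M$ are central in $U$, then $M'\le Z(U)$ and we are done. Otherwise some $[y,h]$ lies in $Z_2(U)\setminus Z(U)$. It has at most $m^4$ conjugates, so we use it in place of $y$.

Suppose finally that $M$ is perfect. Since $Z_2(U)$ centralizes $U'\ge M$, \eqref{z2} shows that $S=M/Z(M)$ is a nonabelian chief factor of $U$. By (F1), each element of $S$ is the image of a $w$-value in $M$, and such a value lies in $\bar X$. So all classes of $S$ have size at most $m$, and $|S|\le m^4$ by (F4). As $M$ is a perfect central extension of $S$, (F3) gives $|M|\le|S|^2\le m^8$.
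\end{proof}

Run the process of \S\ref{process}, choosing each $y_j$ by Lemma \ref{choice}. The group $W$ acts on the disjoint union $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_t$, and $2\le|\Omega|\le tm^4$.

\begin{lemma}\label{trans}
There are $x_1,\dots,x_q\in X$, with $q\le2t+4k\log|\Omega|$, that generate a subgroup acting transitively on every $\Omega_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{choice}, the series $N_0\le\dots\le N_t=W'\le W$ refines to a series $1=K_0\le\dots\le K_l=W$ of normal subgroups of $W$ whose factors are abelian, except for at most $t$ finite nonabelian chief factors. In each exceptional factor choose one simple direct factor. By (F1) and (F2), it is generated by the images of two elements of $X$. Let $T_0$ be generated by these at most $2t$ elements.

\emph{Claim: $X$ $2k$-escapes the proper subgroups of finite index in $W$ that contain $T_0$.}

It suffices to consider maximal subgroups $H$. Let $i$ be least with $K_i\not\le H$, so that $W=HK_i$. If $K_i/K_{i-1}$ were nonabelian, then $H/K_{i-1}$ would permute its simple factors transitively and contain one of them. This would force $K_i\le H$. So $K_i/K_{i-1}$ is abelian.

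Hence the primitive group induced by $W$ on the cosets of $H$ has a regular abelian normal subgroup $V$. If a nonidentity element $g$ of this primitive group fixes a point, then it fixes exactly $|C_V(g)|\le|V|/2$ points.

Given a list of such subgroups $H$, Proposition \ref{escape}(b) provides $x\in X$ outside at least $1/k$ of their normal cores in $W$. If $x$ is outside the core of $H$, then a uniformly random element of $x^W$ lies outside $H$ with probability at least $1/2$. Averaging proves the claim.

Now let $T_0\le T\le W$. Call a $T$-orbit on $\Omega$ \emph{bad} if it is not a $W$-orbit, and let $b(T)$ be the number of bad orbits. The setwise stabilizer of a bad orbit is a proper subgroup of finite index containing $T_0$. By the claim, some $x\in X$ fails to stabilize at least $b(T)/(2k)$ bad orbits. Under $\gen{T,x}$, each of these merges with at least one other bad orbit. Therefore
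\[b(\gen{T,x})\le\Bigl(1-\frac1{4k}\Bigr)b(T).\]
Since $b(T_0)\le|\Omega|$, no bad orbit remains after we adjoin $\lceil4k\ln|\Omega|\rceil\le4k\log|\Omega|$ suitable elements to $T_0$.
\end{proof}

We can now finish the proof. Put $T=\gen{x_1,\dots,x_q}$. Let $V_j$ be the abelianization of $M_j/N_{j-1}$, written additively as a $W$-module. By Lemma \ref{choice},
\[|N_j:N_{j-1}|\le m^8\,|[V_j,W]|.\]
The group $[V_j,W]$ is generated by the differences of the images of elements of $\Omega_j$. Since $T$ is transitive on $\Omega_j$,
\[[V_j,W]=[V_j,T]=\sum_{i=1}^q V_j(x_i-1).\]
The subgroup $V_j(x_i-1)$ is the image of the set $\{[h,x_i]N_{j-1}:h\in M_j\}$. In the notation of Lemma \ref{halve}, this set has $a_j(x_i)$ elements. That lemma now gives
\[|W'|=\prod_{j=1}^t|N_j:N_{j-1}|\le m^{8t}\prod_{i=1}^q\prod_{j=1}^ta_j(x_i)\le m^{8t+q}.\]
By \eqref{t}, $\log|\Omega|\le\log(tm^4)\le(5+\log k)\log m$. Hence
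\[8t+q\le10t+4k\log|\Omega|\le k(30+4\log k)\log m.\]
This proves Theorem \ref{B}.\qed

\section{Proof of Theorem \ref{C}}

\subsection*{Part (i)}
Let $F$ be free of rank $2$ and let $R=F^p$, where $p$ is a sufficiently large prime. By results of Ol'shanskii \cite[Theorems 19.4, 31.1 and 31.2]{O} (see also \cite{AA}), there is an infinite sequence $A_1,A_2,\ldots\in F$ with these two properties:
\begin{itemize}
\item every element of $F/R$ is conjugate to a power of some $A_iR$;
\item $R/[R,F]$ is free abelian, with the images of the $A_i^p$ as a basis.
\end{itemize}
Put $Q=F/[R,F]R^p$, and let $c_i\in Q$ be the image of $A_i^p$. The $c_i$ form a basis of the image of $R$, which is a central elementary abelian $p$-group. It follows that every $p$th power in $Q$ lies in some $\gen{c_i}$. Also, each $c_i$ is a $4p$th power because $p$ is odd.

Let $E_i$ be the restricted central product of copies of the dihedral group of order $8$, indexed by the elements of $Q/\gen{c_j:j\ne i}$. Then $E_i$ has exponent $4$ and $|E_i'|=2$. The group $Q$ acts on $E_i$ by translating the indices. Put
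\[E=\bigoplus_iE_i,\qquad G=E\rtimes Q.\]

Let $g\in G$. For some $i$ we have
\[g^p\in E\gen{c_i}=E_i\gen{c_i}\times\bigoplus_{j\ne i}E_j,\]
so $g^{4p}\in E_i\gen{c_i}$. Since $c_i$ is central modulo $E_i$, we get $[g^{4p},h]\in E_i$ for all $h\in G$. Thus every value of $w=[x^{4p},y]$ lies in some $E_i$. In particular $w(G)\le E$, and every $w$-value has at most two conjugates under $w(G)$.

Now fix $i$, put $c=c_i$, and take noncommuting elements $a,b$ in one dihedral factor $D$ of $E_i$. The factors $D$, $D^c$ and $D^{c^2}$ are distinct. So the $w$-values
\[[c,a]=(a^{-1})^ca\qquad\text{and}\qquad[c,b^c]=(b^{-1})^{c^2}b^c\]
have commutator $[a^{-1},b]^c\ne1$. Hence $w(G)'$ contains every $E_i'$ and is infinite.

\subsection*{Part (ii)}
We construct a word with prescribed values by using the independence of nonabelian simple quotients of a group, in the spirit of Lubotzky \cite{L}.

Let $r\ge2$ be a power of $2$ and let $\tau$ have order $r$. Let $R=\mathbb F_2\gen\tau$ be the group algebra and put $Q=R\rtimes\gen\tau$. Let $R_0<R$ be the kernel of the functional $\lambda$ that takes the coefficient of $1$. It contains no nonzero ideal, so it is a core-free subgroup of index $2r$ in $Q$.

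The local ring $R$ has $2^{r-1}$ units. Multiplication by a unit $u$ extends to an automorphism of $Q$ fixing $\tau$. The subgroups $uR_0$ are distinct, being the kernels of the distinct functionals $f\mapsto\lambda(u^{-1}f)$. Each has at most $r$ conjugates. So at least $2^{r-1}/r$ of them are pairwise nonconjugate. Let $\Omega_1,\dots,\Omega_l$ be the corresponding coset spaces and let $\Omega$ be their disjoint union. Then $|\Omega|\ge2^r$.

Let $S$ be the alternating group of degree $5$, and put $G=S^\Omega\rtimes Q$. The subgroups $P_i=S^{\Omega_i}\rtimes Q$ are isomorphic to one another by isomorphisms that respect the base groups. Fix an epimorphism $\psi:F\to P_1$, with $F$ free of finite rank. Let $E$ be the intersection of the kernels of all homomorphisms $F\to Q$.

Every homomorphism $\alpha:F\to G$ maps $E$ into $S^\Omega$. For $\omega\in\Omega$, put
\[L(\alpha,\omega)=\{f\in E:\alpha(f)_\omega=1\}.\]
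These are finitely many normal subgroups of $E$, each of index at most $60$, and
\begin{equation}\label{equi}
L(\alpha,\omega)^f=L(\alpha,\omega^{\alpha(f)})\qquad(f\in F).
\end{equation}
Fix $\omega_0\in\Omega_1$ and put $L=L(\psi,\omega_0)$. Since $F/E$ is soluble, $\psi(E)=S^{\Omega_1}$. So $E/L\cong S$, and the subgroups $L(\psi,\omega)$ with $\omega\in\Omega_1$ are distinct. Thus $L$ has exactly $2r$ conjugates in $F$, on which $F$ induces a permutation group of order $|Q|$.

A subgroup $L(\alpha,\omega)\ne L$ is not contained in $L$, by comparison of indices, so it maps onto the simple group $E/L$. Since $E/L$ is perfect, taking iterated commutators shows that the intersection of all these subgroups also maps onto $E/L$. Choose a word $w\notin L$ in this intersection.

The $w$-values in $G$ are the elements $\alpha(w)\in S^\Omega$. Suppose that $\alpha(w)_\omega\ne1$, where $\omega\in\Omega_i$. Then $L(\alpha,\omega)=L$. By \eqref{equi}, the map $\omega'\mapsto L(\alpha,\omega')$ sends the $\alpha(F)$-orbit of $\omega$ equivariantly onto the $2r$ conjugates of $L$. Since $|\Omega_i|=2r$, this orbit is $\Omega_i$ and the map is a bijection. It follows that:
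\begin{itemize}
\item $\omega$ is the only point of $\Omega_i$ at which $\alpha(w)$ is nontrivial;
\item $\alpha(F)$ projects onto $Q$;
\item the stabilizer of $\omega$ in $Q$ is the projection of $\alpha(N_F(L))$.
\end{itemize}
Point stabilizers in different orbits are nonconjugate, so the last statement shows that $\alpha$ determines $i$. Hence every $w$-value has at most one nontrivial coordinate. It therefore has at most $m=20\cdot2r$ conjugates in $G$.

On the other hand, $\psi(w)\ne1$. Using the isomorphisms $P_1\cong P_i$, we find a nontrivial $w$-value in each minimal normal subgroup $S^{\Omega_i}$ of $G$. So $w(G)=S^\Omega$, which is perfect of order at least $60^{2^r}=60^{2^{m/40}}$.

\subsection*{Part (iii)}
This is a perfect variant of Wiegold's examples of class two \cite{W}. For $r\ge2$, define a group structure on $P=(\mathbb F_5^2)^r\times\mathbb F_5^{r(r-1)/2}$ by
\[(v,z)(v',z')=\bigl(v+v',\ z+z'+(\det(v_i,v_j'))_{i<j}\bigr).\]
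Then $P'$ is the whole second factor. Let $SL_2(5)$ act naturally on each $v_i$ and trivially on $z$, and put $G=P\rtimes SL_2(5)$.

The group $G$ is perfect, so $w(G)'=G$ for every multilinear commutator $w$. Since $P'$ is central, all classes of $G$ have size at most $m=120\cdot25^r$. Finally, as $r\to\infty$,
\[\frac{\log|G|}{(\log m)^2}\longrightarrow\frac1{8\log5}>\frac1{19}.\]
This completes the proof of Theorem \ref{C}.\qed

\end{document}
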